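\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Impart}{Im}
\DeclareMathOperator{\Repart}{Re}
\title[Multiplicities and nodal sets of nonflat tori]{Nonflat tori with the eigenvalue multiplicities and nodal sets of a flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Yau asked whether the multiplicities of the Laplace eigenvalues characterize the round sphere. We answer the corresponding question for flat tori in the negative. In every dimension $n\ge2$, almost every flat torus is a smooth limit of conformally equivalent, nonflat, real analytic metrics with the same full sequence of multiplicities, namely $1,2,2,\ldots$.

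We also classify the metrics on the two-torus that have a Killing field and no positive eigenvalue of odd multiplicity. In our examples the nodal set of every eigenfunction is isotopic to a flat one, and a proportion $1/\zeta(n)$ of the eigenfunctions have exactly two nodal domains.
\end{abstract}
\maketitle

\section{Introduction and main results}

Write $0=\lambda_0^*<\lambda_1^*<\cdots$ for the distinct Laplace eigenvalues of a closed connected Riemannian manifold, and keep only their multiplicities. Can this sequence of integers detect constant curvature? For the sphere, whose sequence in dimension two is $1,3,5,\ldots$, this is a problem of Yau \cite[Problem 41]{Yau}; see also \cite[Problem 11]{ZelSurvey}. Engman gave a positive answer for spheres of revolution \cite{Engman}, and Zelditch showed that any metric on $S^2$ with these multiplicities is Zoll \cite{Zel96}.

The same question can be asked about the torus. On a flat torus every positive eigenvalue is multiple, since sines and cosines occur together. A generic metric has simple spectrum \cite{Uhl}, so reproducing the flat multiplicities requires infinitely many exact coincidences. We show that these coincidences do not force flatness, even for analytic metrics of revolution that are close to a flat metric and conformal to it.

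Our theorem covers almost every flat torus. It does not cover those with additional coincidences, such as the square torus, and it does not decide Yau's original problem on the sphere.

\subsection{The nonflat examples}
Let $n\ge2$ and $d=n-1$. Every flat $n$-torus is isometric to
\begin{equation}\label{eq:flat}
 M=(\R_x\times\R^d_z)/\Gamma_\theta,\qquad
 g_0=\ell_0^2\,dx^2+h(dz),
\end{equation}
where $\ell_0>0$, $h$ is a positive definite quadratic form, $\theta\in\R^d$, and the lattice $\Gamma_\theta$ is generated by $(1,\theta)$ and $\{0\}\times\Z^d$. If $|\cdot|$ denotes the norm dual to $h$, the eigenvalues of $g_0$ are
\begin{equation}\label{eq:flat-spectrum}
 \lambda_\xi(0)=4\pi^2\bigl(\ell_0^{-2}(p-m\cdot\theta)^2+|m|^2\bigr),
 \qquad \xi=(p,m)\in\Z\times\Z^d.
\end{equation}
Call $g_0$ \emph{minimally degenerate} if $\lambda_\xi(0)=\lambda_\eta(0)$ only for $\eta=\pm\xi$. Its multiplicity sequence is then $1,2,2,\ldots$. The condition excludes countably many hyperplanes in the space of dual quadratic forms, so it holds for almost every flat torus.

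\begin{theorem}[Nonflat metrics with flat multiplicities]\label{thm:main}
Let $g_0$ be minimally degenerate, and let $f\not\equiv0$ be a smooth real function with $f(x+\frac12)=-f(x)$. For $t\in\R$ set
\begin{equation}\label{eq:family}
 g_t=\ell_t^2\,dx^2+e^{2tf(x)}h(dz),\qquad
 \ell_t=\ell_0\Bigl(\int_0^1e^{-tf(x)}\,dx\Bigr)^{-1}.
\end{equation}
There is a countable set $\mathcal C\subset\R$ such that, for $t\notin\mathcal C$, every positive eigenvalue of $-\Delta_{g_t}$ has multiplicity exactly two. For $t\ne0$ the metric $g_t$ is not flat. It is isometric to a metric conformal to $g_0$, and it is real analytic if $f$ is. Moreover, $g_t\to g_0$ in $C^\infty$ as $t\to0$.
\end{theorem}

For an explicit example take $n=2$, $\ell_0=1$, $h(dz)=dz^2$ and $\theta=\sqrt[3]{2}$. Since $1,\theta,\theta^2$ are linearly independent over $\mathbb Q$, the number $(p-m\theta)^2+m^2$ determines $p^2$, $pm$ and $m^2$. Hence $g_0$ is minimally degenerate. With $f(x)=\cos2\pi x$, the Gauss curvature of $g_t$ is
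\[
 K_t=4\pi^2\ell_t^{-2}\bigl(t\cos2\pi x-t^2\sin^22\pi x\bigr).
\]

\subsection{Surfaces with a Killing field}
Every metric on the two-torus with a nonzero Killing field is isometric to
\begin{equation}\label{eq:revolution}
 g=\ell^2\,dx^2+r(x)^2\,dz^2\quad\text{on }\R^2/\Gamma_\theta,
\end{equation}
where $r$ is smooth, positive and $1$-periodic. Here $r(x)$ is the length of an orbit. Within this class, the antisymmetry used in Theorem~\ref{thm:main} is forced.

\begin{theorem}[Classification]\label{thm:classification}
All positive eigenvalues of the metric \eqref{eq:revolution} have even multiplicity if and only if
\begin{equation}\label{eq:reciprocal}
 r(x)\,r(x+\tfrac12)\quad\text{is constant}.
\end{equation}
If $\ell$ and $r$ are fixed and \eqref{eq:reciprocal} holds, then the multiplicity sequence is $1,2,2,\ldots$ for all but countably many $\theta$.
\end{theorem}

Any smooth positive function on a compact interval of length less than $\frac12$ extends to a profile satisfying \eqref{eq:reciprocal}. Thus the flat multiplicities impose no local condition on a torus of revolution. This contrasts with Engman's theorem for the sphere.

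\subsection{Nodal sets}
The topology of the nodal sets does not separate these metrics from flat ones either. For $\xi=(p,m)\in\Z^n\setminus\{0\}$, the real eigenfunctions of a minimally degenerate $g_0$ with eigenvalue $\lambda_\xi(0)$ are the multiples of
\[
 c_{\xi,\beta}(x,z)=\cos\bigl(2\pi((p-m\cdot\theta)x+m\cdot z)+\beta\bigr),\qquad\beta\in\R.
\]

\begin{theorem}[Nodal sets of all eigenfunctions]\label{thm:nodal}
Let $g_t$ be as in Theorem~\ref{thm:main}, with $t\notin\mathcal C$. The eigenspaces with positive eigenvalue can be indexed by the pairs $\pm\xi$ in $\Z^n\setminus\{0\}$ so that the following holds. Every nonzero real eigenfunction with index $\pm\xi$ has the form
\begin{equation}\label{eq:normal-form}
 u=a\cdot(c_{\xi,\beta}\circ F),
\end{equation}
where $a$ is smooth and positive and $F$ is a diffeomorphism of $M$ isotopic to the identity. In particular, $u$ has no singular zero and has exactly $2\gcd(\xi)$ nodal domains.

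In every real orthonormal eigenbasis, ordered by eigenvalue, the eigenfunctions with exactly $2q$ nodal domains have density $1/(\zeta(n)q^n)$.
\end{theorem}

For $n=2$ this gives nonflat analytic surfaces on which a proportion $6/\pi^2$ of all eigenfunctions have two nodal domains.

\subsection{Related results and organization}
The eigenvalues themselves do determine a flat two-torus; see \cite{BGM}. In dimensions at least three, Colin de Verdi\`ere showed that any finite initial segment of the spectrum can be prescribed, with multiplicities \cite{CdV}. Here the entire multiplicity sequence is prescribed, and dimension two is included. We have not found the torus version of Yau's question treated in the literature.

The one-dimensional ingredient is classical in nature. Borg proved that a Hill operator whose antiperiodic eigenvalues are all double has a potential of half the period \cite{Borg}. Double periodic eigenvalues were studied by Hochstadt \cite{Hoch}. Proposition~\ref{prop:double} is a statement of this kind for weighted operators. Its direct half uses the commutation method of Darboux and Crum; see \cite{Deift}. We include a full proof. In Section~\ref{sec:nodal} we use the conserved current of a Floquet solution with nonreal multiplier, as Wu and Xiao do in their construction of common nodal curves \cite{WX}.

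Eigenfunctions of high energy with few nodal domains were found by Stern and Lewy in constant curvature; see \cite{Lewy}. Jung and Zelditch constructed three-manifolds on which almost all eigenfunctions have two nodal domains \cite{JZ}. Their argument uses a nontrivial circle bundle over a surface and does not apply in dimension two.

Section~\ref{sec:double} treats the one-dimensional problem. Theorems~\ref{thm:main}, \ref{thm:classification} and \ref{thm:nodal} are proved in Sections~\ref{sec:construction}, \ref{sec:killing} and \ref{sec:nodal}, respectively.

\section{Weights with double periodic spectrum}\label{sec:double}

Let $w$ be smooth, positive and $1$-periodic, and consider
\begin{equation}\label{eq:SL}
 -(w\phi')'=\mu w\phi,\qquad \phi(x+1)=\phi(x).
\end{equation}
The eigenvalue $\mu=0$ is simple. The other eigenvalues are positive and have multiplicity one or two.

The substitution $\chi=w^{1/2}\phi$ turns the differential equation into a Hill equation $-\chi''+V\chi=\mu\chi$, with $V$ real, smooth and $1$-periodic. We use three standard facts about the discriminant $D(\mu)$ of such an equation, that is, the trace of its monodromy matrix \cite[Chapters 2 and 4]{Eastham}.
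\begin{enumerate}
\item[(H1)] A nonzero solution with $\chi(x+1)=\omega\chi(x)$ exists exactly when $D(\mu)=\omega+\omega^{-1}$.
\item[(H2)] The order of a zero of the entire function $D-2$ equals its multiplicity as a periodic eigenvalue.
\item[(H3)] As $|k|\to\infty$ in $\C$, one has $D(k^2)=2\cos k+O(|k|^{-1}e^{|\Impart k|})$.
\end{enumerate}

\begin{proposition}[Reciprocal weights]\label{prop:double}
Every positive eigenvalue of \eqref{eq:SL} is double if and only if $w(x)w(x+\frac12)$ is constant.
\end{proposition}

\begin{proof}
\emph{Sufficiency.}
Suppose that $w(x)w(x+\frac12)=c$. Let $E_\mu$ be the real eigenspace of an eigenvalue $\mu>0$, and let $\phi\in E_\mu$. The function $v=w\phi'$ satisfies
\[
 v'=-\mu w\phi,\qquad -(w^{-1}v')'=\mu w^{-1}v.
\]
Translation by $\frac12$ changes $w^{-1}$ into $w/c$. Therefore
\[
 (B\phi)(x)=v(x+\tfrac12)
\]
defines a real linear map $B:E_\mu\to E_\mu$. Moreover,
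\[
 (B^2\phi)(x)=w(x+\tfrac12)\,v'(x+1)=-c\mu\,\phi(x).
\]
A real linear map of a line cannot have negative square. Hence $\dim E_\mu=2$.

\emph{Necessity.}
Suppose that every positive eigenvalue is double. Write $\mu=k^2$. For $k\ne0$ the vector $Y=(\phi,w\phi'/k)$ solves
\begin{equation}\label{eq:system}
 Y'=kA(x)Y,\qquad
 A=\begin{pmatrix}0&1/w\\-w&0\end{pmatrix}.
\end{equation}
Let $T(b,a;k)$ be the transfer matrix of \eqref{eq:system} from $a$ to $b$. It is entire in $k$, and $\tr T(a+1,a;k)=D(k^2)$.

The change of variables $Y=\operatorname{diag}(w^{-1/2},w^{1/2})Z$ gives
\[
 Z'=\left[k\begin{pmatrix}0&1\\-1&0\end{pmatrix}
   +\frac{w'}{2w}\begin{pmatrix}1&0\\0&-1\end{pmatrix}\right]Z.
\]
Gronwall's inequality therefore yields
\begin{equation}\label{eq:growth}
 \|T(b,a;k)\|\le Ce^{|b-a|\,|\Impart k|},\qquad |b-a|\le1,
\end{equation}
with $C$ independent of $k$.

By (H2) and the hypothesis, every zero of $k\mapsto2-D(k^2)$ has order exactly two. This includes $k=0$, because $\mu=0$ is simple. Thus
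\[
 2-D(k^2)=s(k)^2
\]
for an entire function $s$ with simple zeros. At each of these zeros all solutions of \eqref{eq:system} are $1$-periodic. Consequently the matrix
\[
 E(x,k)=T(x+\tfrac12,x;k)-T(x-\tfrac12,x;k)
\]
vanishes there, and $E(x,k)/s(k)$ is entire in $k$.

On the circles $|k|=(2j+1)\pi$ with $j$ a large integer, (H3) gives $|s(k)|\ge c_1e^{|\Impart k|/2}$ with $c_1>0$ independent of $j$. By \eqref{eq:growth}, the quotient $E/s$ is uniformly bounded on these circles. The maximum principle and Liouville's theorem show that it is independent of $k$.

Near $k=0$ we have $E(x,k)=kA_0+O(k^2)$, where
\[
 A_0=\int_0^1A\,dx=\begin{pmatrix}0&a_0\\-b_0&0\end{pmatrix},
 \qquad a_0=\int_0^1\frac{dx}{w},\quad b_0=\int_0^1w\,dx.
\]
It follows that $E(x,k)=s(k)A_0/s'(0)$, which does not depend on $x$. On the other hand, since $A(x+\frac12)=A(x-\frac12)$, differentiating the definition of $E$ gives
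\[
 \partial_xE=k\bigl(A(x+\tfrac12)E-EA(x)\bigr).
\]
Hence $A(x+\frac12)A_0=A_0A(x)$. The upper left entries of this identity give $w(x)w(x+\frac12)=b_0/a_0$.
\end{proof}

\section{Nonflat metrics with double spectrum}\label{sec:construction}

\subsection{Separation of variables}
On $M=(\R\times\R^d)/\Gamma_\theta$ consider a metric
\begin{equation}\label{eq:warped}
 g=\ell^2\,dx^2+r(x)^2h(dz),
\end{equation}
with $r$ smooth, positive and $1$-periodic. Its volume density is a constant multiple of $w=r^d$. For $m\in\Z^d$, the function $\psi(x)e^{2\pi im\cdot z}$ descends to $M$ exactly when
\begin{equation}\label{eq:twist}
 \psi(x+1)=\omega_m\psi(x),\qquad \omega_m=e^{-2\pi im\cdot\theta}.
\end{equation}
Fourier expansion in $z$ decomposes $-\Delta_g$ into the orthogonal sum of the operators
\begin{equation}\label{eq:Hm}
 H_m\psi=-\frac{(w\psi')'}{\ell^2w}+\frac{4\pi^2|m|^2}{r^2}\,\psi,
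 \qquad m\in\Z^d.
\end{equation}
Each acts on $L^2([0,1],w\,dx)$ with the boundary condition \eqref{eq:twist}, and is self-adjoint with compact resolvent.

\begin{lemma}[Parity of the multiplicities]\label{lem:parity}
All positive eigenvalues of the metric \eqref{eq:warped} have even multiplicity if and only if $r(x)r(x+\frac12)$ is constant.
\end{lemma}

\begin{proof}
Complex conjugation intertwines $H_m$ and $H_{-m}$. The operators with $m\ne0$ therefore contribute an even number to each multiplicity. So the multiplicity of $\lambda$ for $-\Delta_g$ has the same parity as its multiplicity for $H_0$, which is at most two. The eigenvalue problem for $H_0$ is \eqref{eq:SL} with $w=r^d$ and $\mu=\ell^2\lambda$. Now apply Proposition~\ref{prop:double}.
\end{proof}

\subsection{The deformation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Multiplicities.}
The metric $g_t$ has the form \eqref{eq:warped} with $r=e^{tf}$, and $r(x)r(x+\frac12)=1$. By Lemma~\ref{lem:parity}, all its positive eigenvalues have even multiplicity, for every $t$. It remains to exclude multiplicities greater than two.

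Write $H_m(t)$ for the operator \eqref{eq:Hm} of $g_t$. Multiplication by $w^{1/2}$ conjugates it to
\[
 \ell_t^{-2}\Bigl(-\partial_x^2+\frac{td}{2}f''+\frac{t^2d^2}{4}(f')^2\Bigr)
 +4\pi^2|m|^2e^{-2tf}
\]
on $L^2([0,1],dx)$. The domain is the twisted $H^2$ space defined by \eqref{eq:twist}, which does not depend on $t$. The coefficients are analytic in $t$, and $\ell_t^{-2}>0$ for real $t$. This is a self-adjoint holomorphic family of type (A), with compact resolvent, on a neighborhood of the real axis.

By Rellich's theorem \cite[Chapter VII, Theorem 3.9]{Kato}, the eigenvalues of such a family, repeated according to multiplicity, are given by real analytic functions on $\R$. Label them by their values \eqref{eq:flat-spectrum} at $t=0$. We obtain analytic functions $\lambda_\xi(t)$, $\xi\in\Z^n$, which list the spectrum of $g_t$ with multiplicity.

If $\eta\ne\pm\xi$, then $\lambda_\xi(0)\ne\lambda_\eta(0)$ by minimal degeneracy. Hence $\lambda_\xi-\lambda_\eta$ has isolated zeros. Let $\mathcal C$ be the union of these countably many discrete sets. For $t\notin\mathcal C$ every multiplicity is at most two. By evenness, every positive eigenvalue has multiplicity exactly two.

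\emph{Geometry.}
A plane spanned by $\partial_x$ and a nonzero $z$-direction has sectional curvature $-r''/(\ell_t^2r)$. The function $f$ is nonconstant, since it is nonzero and changes sign under a translation. For $t\ne0$ the periodic function $r=e^{tf}$ is therefore nonconstant, so $r''\not\equiv0$ and $g_t$ is not flat.

Put
\[
 X(x)=\frac{\ell_t}{\ell_0}\int_0^xe^{-tf(y)}\,dy.
\]
Then $X'>0$ and $X(x+1)=X(x)+1$. Thus $(x,z)\mapsto(X(x),z)$ commutes with $\Gamma_\theta$ and defines a diffeomorphism of $M$. In these coordinates
\[
 g_t=e^{2tf}\bigl(\ell_0^2\,dX^2+h(dz)\bigr),
\]
which is conformal to $g_0$. Analyticity and convergence follow from \eqref{eq:family}.
\end{proof}

\section{Two-tori with a Killing field}\label{sec:killing}

We first justify the normal form \eqref{eq:revolution}. By uniformization, a metric on the two-torus is $\varrho^2|d\sigma|^2$ on $\C/\Lambda$, with $\varrho>0$. A Killing field is conformal. It therefore corresponds to a doubly periodic holomorphic function, and so is a constant vector field preserving $\varrho$.

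If its orbits are dense, then $\varrho$ is constant, and the metric has the form \eqref{eq:revolution} with constant $r$. Otherwise the field is parallel to a primitive lattice vector. Choose orthogonal linear coordinates in which this vector is $(0,1)$. Then $\varrho$ depends only on the first coordinate. Reparametrizing that coordinate proportionally to arclength gives \eqref{eq:revolution}.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The first assertion is Lemma~\ref{lem:parity} with $d=1$. Now fix $\ell$ and a profile $r$ satisfying \eqref{eq:reciprocal}.

For $m\ge0$, let $D_m(\lambda)$ be the discriminant of the differential equation $H_m\psi=\lambda\psi$. It is entire and does not depend on $\theta$. By (H1),
\begin{equation}\label{eq:disc}
 \lambda\in\operatorname{Spec}H_m
 \quad\Longleftrightarrow\quad D_m(\lambda)=2\cos2\pi m\theta.
\end{equation}
By (H3), $D_m(-\tau^2)=e^{\ell\tau}(1+o(1))$ as $\tau\to+\infty$.

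Let $P_j$ be the Chebyshev polynomial defined by $P_j(\cos y)=\cos jy$. For integers $0\le m<m'$ set
\[
 G_{m,m'}(\lambda)=P_{m'}\bigl(\tfrac12D_m(\lambda)\bigr)-P_m\bigl(\tfrac12D_{m'}(\lambda)\bigr).
\]
At $\lambda=-\tau^2$ the first term has exact order $e^{m'\ell\tau}$, whereas the second is $O(e^{m\ell\tau})$. Hence $G_{m,m'}\not\equiv0$. Its zero set is countable and independent of $\theta$.

Suppose that $H_m$ and $H_{m'}$ share an eigenvalue $\lambda$. By \eqref{eq:disc}, both terms of $G_{m,m'}(\lambda)$ equal $\cos2\pi mm'\theta$, so $\lambda$ lies in that zero set. For each such $\lambda$, the equation $D_{m'}(\lambda)=2\cos2\pi m'\theta$ has at most countably many solutions $\theta$. Outside a countable set of $\theta$, the operators $H_0,H_1,H_2,\ldots$ therefore have disjoint spectra.

Exclude also the rational $\theta$. For $m\ne0$ the multiplier $\omega_m$ is then nonreal. At an eigenvalue of $H_m$ the monodromy has the two distinct eigenvalues $\omega_m$ and $\overline{\omega_m}$, so $H_m$ has simple spectrum. Each pair $H_m,H_{-m}$ thus contributes eigenvalues of multiplicity two. The positive eigenvalues of $H_0$ are double by Proposition~\ref{prop:double}. This proves the second assertion.
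\end{proof}

\begin{remark}[Degeneracy without symmetry]
Isometries do not account for the double eigenvalues of $H_0$. Take $n=2$, $t\ne0$ and $f(x)=\cos2\pi x+\sin6\pi x$. The Killing fields are the multiples of $\partial_z$. Every isometry therefore induces a translation or reflection of the $x$-circle that preserves the orbit length $e^{tf}$. Only the identity does so. Hence the isometry group acts trivially on each two-dimensional eigenspace of $H_0$.
\end{remark}

\section{Nodal sets and nodal counts}\label{sec:nodal}

Throughout this section $g_t$ is the family of Theorem~\ref{thm:main}. We write $\alpha_\xi=p-m\cdot\theta$ for $\xi=(p,m)$.

If $m\ne0$, then $2m\cdot\theta\notin\Z$. Indeed, otherwise there would be integers $p\ne p'$ with $|p-m\cdot\theta|=|p'-m\cdot\theta|$, contrary to minimal degeneracy. Thus $\omega_m$ is nonreal for all $m\ne0$, and $\alpha_\xi\ne0$ for all $\xi\ne0$.

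\begin{lemma}[Eigenfunctions with monotone phase]\label{lem:phase}
Let $t\in\R$. For fixed $m$, the numbers $\lambda_{(p,m)}(t)$, $p\in\Z$, are ordered in the same way as the numbers $|p-m\cdot\theta|$. For each $\xi=(p,m)\ne0$, the operator $H_m(t)$ has an eigenfunction with eigenvalue $\lambda_\xi(t)$ of the form
\begin{equation}\label{eq:polar}
 \psi(x)=a(x)e^{2\pi i\alpha_\xi S(x)},
\end{equation}
where $a$ is smooth, positive and $1$-periodic, and $S$ is smooth with $S'>0$ and $S(x+1)=S(x)+1$.
\end{lemma}

\begin{proof}
Let $m\ne0$, and let $\psi$ be an eigenfunction of $H_m(t)$. The solutions $\psi$ and $\overline\psi$ of the differential equation have different multipliers, so they are linearly independent. In particular the eigenvalue is simple.

For $m=0$, every positive eigenvalue is exactly double by Proposition~\ref{prop:double}. In this case let $\psi=\phi_1+i\phi_2$, where $\phi_1,\phi_2$ is a real basis of the eigenspace. Again $\psi$ and $\overline\psi$ are independent.

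In both cases the Wronskian shows that
\[
 J=w\,\Impart(\psi'\overline\psi)
\]
is a nonzero constant; compare \cite{WX}. Hence $\psi$ has no zero, and $(\arg\psi)'=J/(w|\psi|^2)$ has a fixed sign. Let $2\pi\alpha$ be the increment of $\arg\psi$ over one period. By \eqref{eq:twist}, $\alpha\in\Z-m\cdot\theta$.

The multiplicities within each $H_m(t)$ have just been determined for every real $t$, and they do not change. Distinct eigenvalues of $H_m(t)$ therefore never meet, which proves the assertion about their order. It also follows that each eigenspace varies continuously with $t$, so $\psi$ can be chosen to vary continuously in $C^1([0,1])$. The number $\alpha$ is then continuous in $t$ and lies in a discrete set, so it equals its value at $t=0$.

For $m\ne0$ that value is $\alpha_\xi$. For $m=0$ it is $\pm p$, and we replace $\psi$ by $\overline\psi$ if necessary. Now take $a=|\psi|$ and $S=\arg\psi/(2\pi\alpha_\xi)$.
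\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nodal}]
\emph{The nodal sets.}
Fix $t\notin\mathcal C$. By the proof of Theorem~\ref{thm:main}, $\lambda_\xi(t)=\lambda_\eta(t)$ exactly when $\eta=\pm\xi$. This gives the indexing of the eigenspaces.

With $\psi$ as in \eqref{eq:polar}, put $\Phi=\psi(x)e^{2\pi im\cdot z}$. The phase of $\Phi$ is nonconstant, so its real and imaginary parts are independent and span the real eigenspace. Every nonzero real eigenfunction is therefore
\[
 \Repart(be^{i\beta}\Phi)
 =b\,a(x)\cos\bigl(2\pi(\alpha_\xi S(x)+m\cdot z)+\beta\bigr)
\]
for some $b>0$ and $\beta\in\R$. This is \eqref{eq:normal-form} with $F(x,z)=(S(x),z)$. The map $F$ commutes with $\Gamma_\theta$, and linear interpolation between $S(x)$ and $x$ gives an isotopy to the identity.

The linear function $\alpha_\xi x+m\cdot z$ takes the values $p,m_1,\ldots,m_d$ on the generators of $\Gamma_\theta$. In a suitable basis of $\Gamma_\theta$ it is $\gcd(\xi)$ times the first coordinate. Thus $c_{\xi,\beta}$ has only regular zeros and has exactly $2\gcd(\xi)$ nodal domains. The same then holds for $u$.

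\emph{The distribution of the nodal count.}
For integers $q\ge1$ let
\[
 N_q(\Lambda)=\#\{\xi\in q\Z^n\setminus\{0\}:\lambda_\xi(t)\le\Lambda\}.
\]
Weyl's law gives $N_1(\Lambda)\sim c_t\Lambda^{n/2}$ with $c_t>0$.

The Rayleigh quotients of $H_m(t)$ and $H_m(0)$ are comparable, uniformly in $m$. The min--max principle and the ordering in Lemma~\ref{lem:phase} show that $\lambda_\xi(t)\ge c\lambda_\xi(0)$ for all $\xi$, with $c>0$. Counting nonzero lattice points in an ellipsoid, we get
\begin{equation}\label{eq:tail}
 N_q(\Lambda)\le Cq^{-n}\Lambda^{n/2},
\end{equation}
uniformly in $q$ and $\Lambda$.

The group $(q^{-1}\Z/\Z)^d$ acts freely and isometrically on $M$ by translations in $z$. The spectrum of the quotient consists of the $\lambda_{(p,m)}(t)$ with $m\in q\Z^d$. By Weyl's law on the quotient, the number of these up to $\Lambda$ is asymptotic to $q^{-d}c_t\Lambda^{n/2}$.

For fixed $m$, Lemma~\ref{lem:phase} shows that the integers $p$ with $\lambda_{(p,m)}(t)\le\Lambda$ are consecutive. The number of them divisible by $q$ is $1/q$ times their total number, with an error of at most one. Only $O(\Lambda^{d/2})$ values of $m$ occur. Hence, for fixed $q$,
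\begin{equation}\label{eq:density}
 N_q(\Lambda)/N_1(\Lambda)\longrightarrow q^{-n}
 \qquad(\Lambda\to\infty).
\end{equation}

Let $\operatorname{m\ddot ob}$ denote the M\"obius function. The number of $\xi$ with $\gcd(\xi)=q$ and $\lambda_\xi(t)\le\Lambda$ is $\sum_{j\ge1}\operatorname{m\ddot ob}(j)N_{jq}(\Lambda)$. Since $n\ge2$, the bound \eqref{eq:tail} allows us to divide by $N_1(\Lambda)$ and pass to the limit term by term. By \eqref{eq:density} the limit is
\[
 \sum_{j\ge1}\frac{\operatorname{m\ddot ob}(j)}{(jq)^n}=\frac1{\zeta(n)q^n}.
\]
Each pair $\pm\xi$ accounts for two consecutive members of any real orthonormal eigenbasis, and both have $2\gcd(\xi)$ nodal domains. This proves the last assertion.
\end{proof}

\end{document}
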